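\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\vac}{\mathbf 1}
\newcommand{\hh}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\slr}{\mathfrak{sl}(\rr)}
\newcommand{\Ru}{\mathit{Ru}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\aru}{A_{\Ru}}
\newcommand{\cg}{\Omega_{\Ru}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{subsection}

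\title{\textsc{A short proof of Duncan's theorem\\ on the Rudvalis group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Duncan constructed a self-dual enhanced vertex operator superalgebra of rank
$28$ with automorphism group $7\times\Ru$. We give a simpler proof of this
theorem. A finite complex matrix group that contains the double cover of the
Rudvalis group has cyclotomic integers for entries. An elementary inequality
then forces it to permute the minimal vectors of the Conway--Wales lattice, up
to roots of unity. This argument replaces both the $p$-group theory and the
ramification theory of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Several sporadic simple groups have natural descriptions in terms of vertex
operators. The Monster is the automorphism group of the Moonshine module
\cite{FLM}. Conway's group $\mathit{Co}_1$ appears when one fixes a
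superconformal vector in a certain vertex operator superalgebra of rank $12$
\cite{DunCo}. By allowing more general distinguished vectors, Duncan \cite{Dun}
reached the Rudvalis group $\Ru$, which is not involved in the Monster. Our
purpose is to simplify the proof of his result.

\begin{sthm}[\ref{thm:main}]
Duncan's quadruple $(\aru,Y,\vac,\cg)$ is an enhanced $U(1)$--VOA. It is
self-dual, it has rank $28$, and $\Aut(\aru,\cg)\cong 7\times\Ru$.
\end{sthm}

The definition of an enhanced VOA includes the uniqueness of a Virasoro element.
We understand this as uniqueness among homogeneous vectors. A restriction of
this kind cannot be avoided, as we show in \S\ref{sec:cnst}.

The group in the theorem is the stabilizer in $\SL_{28}(\CC)/\{\pm1\}$ of one
vector $\varrho\in\bigwedge^{14}\CC^{28}$. It is easily seen to be finite. The
difficulty is to show that a finite subgroup of $\SL_{28}(\CC)$ containing
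$R=2.\Ru$ is generated by $R$ and scalars. We know of two earlier ways to do
this. Duncan follows Nebe, Rains and Sloane \cite{NRS}. He controls normal
$p$-subgroups by Hall's classification of groups of symplectic type, uses
inertia groups to shrink the field of definition along the derived series, and
finishes with the automorphisms of $R$. Alternatively, one can appeal to the list
of finite linear groups that are irreducible on traceless matrices
\cite{GT,BNRT}, which rests on the classification of finite simple groups.

\medskip

Our argument treats one element $g$ of the larger group at a time. Every matrix
unit on the Conway--Wales lattice $\Lambda$ is a $\ZZ[\ii]$-combination of
elements of $R$. So the entries of $g$ are combinations of character values, and
are cyclotomic integers. But extending scalars to cyclotomic integers creates no
new minimal vectors in $\Lambda$, apart from multiples by roots of unity. It
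follows that a scalar multiple of $g$ preserves $\Lambda$.

The rest of the proof also becomes shorter. We work with a lattice VOA in place
of Clifford modules. We obtain $\varrho$ from a character sum that can be done by
hand, so neither of the explicit constructions of $\varrho$ in \cite{Dun} is
needed.

The object $\aru$, the reduction to the stabilizer of $\varrho$, and the
finiteness argument are Duncan's, and we reprove the steps that we use. Comparing
a finite overgroup with the automorphism group of a lattice is the plan of
\cite{NRS}. Our Lemma~\ref{lem:min} is a Hermitian version of a result of Kitaoka
on scalar extensions of lattices \cite[Ch.~7]{Kit}, and the two identities in its
proof occur for cyclotomic numbers in Cassels \cite{Cas}. What we add is the use
of this lemma, together with traces, to determine the finite overgroups of $R$.

We take from the literature the same kinds of facts about $R$ as Duncan does:
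its character table, the group $\Aut(\Lambda)$, and one modular fact. For the
last he quotes Tiep's work on globally irreducible representations
\cite{Gro,Tie}, and we quote the minimal degree of $R$. A determination of
$\Aut(\Lambda)$ from first principles has recently been given by H\"ohn
\cite{Hoe}.

\subsection{Outline}

We recall lattice VOAs in \S\ref{sec:voa} and enhanced VOAs in
\S\ref{sec:evoa}. The main argument is in \S\ref{sec:herm}, which concerns
Hermitian lattices only and can be read independently. In \S\ref{sec:lin} we
realize $\SL_{28}(\CC)/\{\pm1\}$ by vertex operators, and in \S\ref{sec:ru} we
prove the theorem.

\subsection{Notation}

We write $\ii=\sqrt{-1}$ and $\zeta_n=e^{2\pi\ii/n}$. The group of $n$th roots of
unity is $\mu_n$, and the group of all roots of unity is $\mu$. We identify
scalars with scalar matrices. Hermitian forms are linear in the first variable.
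As in \cite{Dun}, the term VOA includes vertex operator superalgebras.

\section{Vertex operator algebras}\label{sec:voa}

For a VOA $(U,Y,\vac,\omega)$ we write $Y(u,z)=\sum u_{(n)}z^{-n-1}$,
$L(n)=\omega_{(n+1)}$ and $T=L(-1)$. The subspace $U_n$ of degree $n$ is the
$n$-eigenspace of $L(0)$. The \emph{rank} of $U$ is its central charge, and $U$
is \emph{self-dual} if it is its own only irreducible module. Recall that
$u_{(0)}$ is a derivation of $U$ when $u$ is even, and that
$(Tu)_{(n)}=-nu_{(n-1)}$.

\subsection{Lattice VOAs}\label{sec:latvoa}

Let $\Gamma$ be a positive definite integral lattice with form
$\langle\cdot\,,\cdot\rangle$, and set $\hh=\CC\otimes\Gamma$. The lattice VOA
\[
 V_\Gamma=\bigoplus_{\alpha\in\Gamma}\CC[\,x(-m): x\in\hh,\ m>0\,]\,e^\alpha
\]
has rank $\dim\hh$; see \cite{FLM} and \cite[Ch.~5]{Kac}. We identify $x\in\hh$
with $x(-1)\vac$, so that $x_{(m)}=x(m)$. We have
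$[x(m),y(n)]=m\delta_{m+n,0}\langle x,y\rangle$, and $x(0)$ acts on the summand
indexed by $\alpha$ as $\langle x,\alpha\rangle$. The vector $e^\alpha$ has degree
$\langle\alpha,\alpha\rangle/2$, each $x(-m)$ raises degree by $m$, and
\begin{equation}\label{eq:vo}
 Y(e^\alpha,z)e^\beta=\pm z^{\langle\alpha,\beta\rangle}
 \exp\Bigl(\sum_{m>0}\frac{\alpha(-m)}{m}z^m\Bigr)e^{\alpha+\beta}.
\end{equation}
The kernel of $T$ is $\CC\vac$, and vectors of degree $1$ are killed by $L(n)$
for $n>0$. The irreducible $V_\Gamma$-modules are indexed by $\Gamma^*/\Gamma$,
by \cite{Don} for even $\Gamma$ and by \cite{BK} in general. So $V_\Gamma$ is
self-dual when $\Gamma$ is unimodular.

\section{Enhanced vertex algebras}\label{sec:evoa}

Let $U$ be a graded vertex algebra and let $\Omega\subset U$. Denote by
$[\Omega]$ the smallest subspace that contains $\Omega$ and is closed under $T$
and the products $u_{(n)}v$ with $n\geq0$. We write $\Aut(U,\Omega)$ for the group
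of vertex algebra automorphisms that fix $\Omega$ pointwise. Both depend only on
the span of $\Omega$. The following notions come from \cite[\S2]{Dun}.

\begin{defn}
The quadruple $(U,Y,\vac,\Omega)$ is an \emph{enhanced VOA} if exactly one
homogeneous vector $\omega\in[\Omega]$ has these two properties.
\begin{enumerate}
\item[(1)] $(U,Y,\vac,\omega)$ is a VOA.
\item[(2)] If $u\in[\Omega]$ and $\omega_{(1)}u=u$, then $\omega_{(n)}u=0$ for all
$n\geq2$.
\end{enumerate}
Its rank $c$ and its modules are those of the VOA in (1). It is an
\emph{enhanced $U(1)$--VOA} if, in addition, there is a vector
$\jmath\in[\Omega]$, unique up to sign, whose modes $J(n)=\jmath_{(n)}$ satisfy
\[
 [L(m),J(n)]=-nJ(m+n),\qquad [J(m),J(n)]=-mc\,\delta_{m+n,0}.
\]
\end{defn}

The word ``homogeneous'' is our addition. The remark in \S\ref{sec:cnst} shows
that $\aru$ would not satisfy the definition without it. The change has no effect
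on automorphism groups.

\section{Hermitian lattices}\label{sec:herm}

In this section $\Lambda$ is a free $\ZZ[\ii]$-module of finite rank $N>0$, with a
positive definite Hermitian form $(\cdot\,,\cdot)$ that takes values in
$\QQ(\ii)$. We set $\rr=\CC\otimes_{\ZZ[\ii]}\Lambda$. We write $\End(\Lambda)$ for
the ring of $\ZZ[\ii]$-linear endomorphisms of $\Lambda$, and $\Aut(\Lambda)$ for
the group of $\ZZ[\ii]$-linear isometries. Let $m$ be the least value of
$(\lambda,\lambda)$ for non-zero $\lambda\in\Lambda$. The vectors of $\Lambda$ that
attain it are called \emph{minimal}.

\subsection{Minimal vectors}

For $a$ in a cyclotomic field $K$, let
$\av(a)=\tr_{K/\QQ}(a)/[K:\QQ]$ be the average of the Galois conjugates of $a$.
This does not depend on $K$. For $n$ divisible by $4$ we set
$\Lambda_n=\ZZ[\zeta_n]\Lambda\subset\rr$, and for $v\in\Lambda_n$ we define
$q(v)=\av\bigl((v,v)\bigr)$.

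\begin{lem}\label{lem:min}
Every non-zero $v\in\Lambda_n$ satisfies $q(v)\geq m$. If equality holds then $v$
is a root of unity times a minimal vector of $\Lambda$.
\end{lem}

\begin{proof}
The case $n=4$ is the definition of $m$. Assume the lemma for $n$, let $p$ be a
prime, and let $0\neq v\in\Lambda_{np}$. Put $\zeta=\zeta_{np}$ if $p\mid n$, and
$\zeta=\zeta_p$ otherwise. In both cases we can write
\[
 v=\sum_{j=0}^{p-1}\zeta^jv_j\quad\text{with } v_j\in\Lambda_n,
 \qquad\text{so that}\qquad
 (v,v)=\sum_{j,k}\zeta^{j-k}(v_j,v_k).
\]
We compute $q(v)$ by first taking the trace down to $\QQ(\zeta_n)$.

Suppose that $p\mid n$. Then $\zeta^{j-k}$ has trace $0$ for $j\neq k$, so
\[
 q(v)=\sum_j q(v_j).
\]
By induction this is at least $m$. Equality forces $v=\zeta^jv_j$ for a single
$j$, with $q(v_j)=m$, and the inductive hypothesis applies to $v_j$.

Suppose that $p\nmid n$. The extension now has degree $p-1$, and $\zeta^{j-k}$ has
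trace $-1$ for $j\neq k$, so
\[
 (p-1)\,q(v)=\sum_{j<k}q(v_j-v_k).
\]
The $v_j$ are not all equal, because $\sum\zeta^j=0$ and $v\neq0$. If exactly $t$
of them equal $v_0$, then at least $t(p-t)\geq p-1$ of the differences are
non-zero. Hence $q(v)\geq m$. Equality requires that $t\in\{1,p-1\}$ and that the
other $p-t$ vectors coincide. Then all the $v_j$ but one have a common value $w$,
and so $v=\zeta^j(v_j-w)$ for some $j$. Here $q(v_j-w)=q(v)=m$, and the inductive
hypothesis applies to $v_j-w$.
\end{proof}

\subsection{Finite overgroups}

\begin{prop}\label{prop:over}
Let $R$ be a subgroup of $\Aut(\Lambda)$ that spans $\End(\Lambda)$ over
$\ZZ[\ii]$ and has no proper subgroup of index at most $N$. Then every finite
subgroup $G$ of $\GL(\rr)$ that contains $R$ lies in $\mu\Aut(\Lambda)$.
\end{prop}

\begin{proof}
Since $R$ spans $\End(\Lambda)$, it is irreducible on $\rr$, and its invariant
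Hermitian form is unique up to a scalar. The finite group $G$ preserves some
positive definite Hermitian form, so it preserves $(\cdot\,,\cdot)$.

Let $g\in G$, and choose a basis of $\Lambda$. The entries of $g$ are the numbers
$\tr(gE)$, where $E$ runs over the matrix units. Each $E$ is a
$\ZZ[\ii]$-combination of elements $r\in R$, and each $\tr(gr)$ is a sum of
$|G|$th roots of unity. Thus $g\Lambda\subset\Lambda_n$ for $n=4|G|$. If $\lambda$
is minimal then $(g\lambda,g\lambda)=m$, so $q(g\lambda)=m$. By
Lemma~\ref{lem:min},
\begin{equation}\label{eq:perm}
 g\lambda\in\mu\Lambda\qquad\text{for every minimal vector }\lambda.
\end{equation}

It remains to see that one root of unity serves for all $\lambda$. Join two
minimal vectors by an edge when they are not orthogonal. The components of this
graph span mutually orthogonal subspaces, so there are at most $N$ of them. The
group $R$ permutes them, and by hypothesis it must fix each one. As $R$ is
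irreducible, the graph is connected.

Fix a minimal vector $\lambda_0$, and choose $g_0\in\mu g$ with
$g_0\lambda_0\in\Lambda$. Suppose that $\lambda$ and $\lambda'$ are joined and that
$g_0\lambda\in\Lambda$. By \eqref{eq:perm} we have $g_0\lambda'=\xi\lambda''$ with
$\xi\in\mu$ and $\lambda''\in\Lambda$. Then
\[
 0\neq(\lambda',\lambda)=\xi\,(\lambda'',g_0\lambda),
\]
so $\xi\in\mu\cap\QQ(\ii)=\mu_4$ and $g_0\lambda'\in\Lambda$. By connectedness,
$g_0$ maps every minimal vector into $\Lambda$.

Finally, $\lambda_0$ is primitive, so $\End(\Lambda)\lambda_0=\Lambda$. The minimal
vectors $r\lambda_0$ with $r\in R$ therefore generate $\Lambda$, and
$g_0\Lambda\subset\Lambda$. Since $g_0$ is unitary, its determinant is a unit of
$\ZZ[\ii]$. Hence $g_0\in\Aut(\Lambda)$.
\end{proof}

\section{Linear groups}\label{sec:lin}

\subsection{The underlying VOA}\label{sec:under}

Let $\epsilon_1,\ldots,\epsilon_{28}$ be the standard basis of $\ZZ^{28}$, and let
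$D$ be the sublattice of vectors with even coordinate sum. Set
\[
 s=\tfrac12(\epsilon_1+\cdots+\epsilon_{28}),\qquad
 \Gamma=D\cup(D+s),\qquad U=V_\Gamma .
\]
Then $\langle s,s\rangle=7$, and $\Gamma$ is the odd unimodular lattice
$D_{28}^+$. By \S\ref{sec:latvoa}, $U$ is a self-dual VOA of rank $28$. We call
the eigenvalues of $s(0)$ \emph{charges}.

This is the VOA that underlies $\aru$. Duncan builds it as the sum of the even
parts of the untwisted and twisted Fock spaces of $56$ free fermions. The
boson--fermion correspondence \cite{Fre,DM} identifies these with $V_D$ and its
module $V_{D+s}$. It takes his vectors $\nu_\circ$ and $\nu_\bullet$ to multiples
of $e^{-s}$ and $e^s$. The product of odd vectors is an intertwining operator
$V_{D+s}\times V_{D+s}\to V_D$. Such an operator is unique up to a scalar
\cite[Ch.~12]{DL}, and the scalar can be absorbed by rescaling $V_{D+s}$.

\subsection{The special linear group}\label{sec:sl}

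The Lie algebra $U_1$, with bracket $x_{(0)}y$, has Cartan subalgebra $\hh$ and
roots $\pm\epsilon_j\pm\epsilon_k$ for $j\neq k$. Its subalgebra of charge zero is
$\CC s\oplus\mathfrak{sl}_{28}$, with roots $\epsilon_j-\epsilon_k$. Given a
complex vector space $\rr$ with a basis of $28$ elements, we identify
$\mathfrak{sl}_{28}$ with $\slr$ so that $s^\perp\subset\hh$ consists of the
traceless diagonal matrices.

The derivations $x_{(0)}$ with $x\in\slr$ preserve degrees and kill $\omega$. By
\eqref{eq:vo} they also kill $e^{s}$ and $e^{-s}$. They therefore integrate to an
action of the simply connected group $\SL(\rr)$ on $U$, by automorphisms that fix
these three vectors. For $\alpha=\sum\alpha_j\epsilon_j\in D$, the element
$\operatorname{diag}(t_j)$ of $\SL(\rr)$ acts on the summands indexed by $\alpha$
and $\alpha+s$ as multiplication by
\begin{equation}\label{eq:torus}
 \prod_j t_j^{\alpha_j}.
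\end{equation}

The subspace of $U$ of degree $7/2$ and charge zero has as a basis the $e^\beta$
with $\beta=-s+\sum_{j\in I}\epsilon_j$ and $|I|=14$. It has the same weights as
$\bigwedge^{14}\rr$, so the two are isomorphic as $\SL(\rr)$-modules. From now on
we identify them.

The next proof is the standard argument for lattice VOAs; compare \cite{DN}.

\begin{prop}\label{prop:sl}
We have $\Aut(U,\{\omega,e^s,e^{-s}\})=\SL(\rr)/\{\pm1\}$.
\end{prop}

\begin{proof}
An element of $\SL(\rr)$ that acts trivially on $U$ centralizes $\slr$, and so is
a scalar $\xi$. By \eqref{eq:torus}, $\xi$ acts trivially exactly when $\xi^2=1$.

Let $g$ be an automorphism that fixes $\omega$, $e^s$ and $e^{-s}$. By
\eqref{eq:vo},
\begin{equation}\label{eq:s}
 (e^s)_{(5)}e^{-s}=\pm s,
\end{equation}
so $g$ fixes $s$. It therefore preserves the charge zero subalgebra of $U_1$, and
its derived algebra $\slr$. The group $\SL(\rr)$ is transitive on Cartan
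subalgebras of $\slr$ with a choice of positive roots. After multiplying $g$ by an
element of this group, we may assume that $g$ preserves $s^\perp$ and the set
$\{\epsilon_j-\epsilon_k: j<k\}$.

Now $g$ preserves $\hh$. It acts there as an isometry, since
$x_{(1)}y=\langle x,y\rangle\vac$, and it permutes the roots
$\pm\epsilon_j\pm\epsilon_k$. So it is a signed permutation of the $\epsilon_j$.
The signs are trivial because $g$ fixes $s$, and the permutation is trivial
because $g$ preserves the positive roots.

Thus $g$ commutes with every $x(m)$, and acts on the summand indexed by $\alpha$
as a scalar $\chi(\alpha)$. By \eqref{eq:vo}, $\chi$ is a character of $\Gamma$,
and $\chi(s)=1$. As $s$ belongs to a basis of $\Gamma$, we can write
$\chi(\alpha)=e^{\langle x,\alpha\rangle}$ with $x\in s^\perp$. Then
$g=\exp x(0)$ is the action of an element of $\SL(\rr)$.
\end{proof}

\section{The Rudvalis group}\label{sec:ru}

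\subsection{The Conway--Wales lattice}\label{sec:cw}

Let $R=2.\Ru$ be the perfect double cover of the Rudvalis group, whose order is
$|\Ru|=145926144000=2^{14}\cdot3^3\cdot5^3\cdot7\cdot13\cdot29$. We use three
published facts.

\begin{enumerate}
\item[(R1)] There is a positive definite Hermitian $\ZZ[\ii]$-lattice $\Lambda$ of
rank $28$ with $R\leq\Aut(\Lambda)$ and $\Aut(\Lambda)=\mu_4R$. The centre of $R$
is $\{\pm1\}$. See \cite{CW,Con}, and also \cite{Hoe}.
\item[(R2)] A non-trivial irreducible representation of $R$ over an algebraically
closed field, of any characteristic, has degree at least $28$ \cite{Jan}.
\item[(R3)] The non-trivial irreducible complex characters of $\Ru$ of degree less
than $783$ have degree $378$ or $406$. The group $R$ has two irreducible complex
characters of degree $28$. They are complex conjugate, and their characteristic
polynomials are those of Table~\ref{tab}. See \cite{ATLAS}.
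\end{enumerate}

From now on $\Lambda$ is the lattice of (R1), or its complex conjugate, and
$\rr=\CC\otimes_{\ZZ[\ii]}\Lambda$. The group $R$ is irreducible on $\rr$ by (R2),
and it lies in $\SL(\rr)$ because it is perfect.

For each class of $\Ru$, the table gives the centralizer order $|C|$, and the
polynomial $\det(1-xr)$ of one preimage $r\in R$, up to complex conjugation. The
symbols $k^a$ and $k_\pm^a$ stand for $(1-x^k)^a$ and $(1\pm\ii x^k)^a$. These
polynomials are read off from the character values and power maps in
\cite{ATLAS}, and are also listed in \cite[\S6]{Dun}. The column $d$ gives the
coefficient of $x^{14}$.

\begin{table}[ht]
\centering\small
\caption{Characteristic polynomials of $R$ on $\rr$}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lrlr|lrlr}
Class&$|C|$&$\det(1-xr)$&$d$&Class&$|C|$&$\det(1-xr)$&$d$\\\hline
1A&$|\Ru|$&$1^{28}$&$40116600$&8C&32&$4^18^3$&$0$\\
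2A&245760&$1^42^{12}$&$3960$&10A&40&$2^25^110^2/1^1$&$0$\\
2B&116480&$4^{14}/2^{14}$&$3432$&10B&20&$2^120^3/4^110^3$&$2$\\
3A&2160&$1^13^9$&$0$&12A&24&$1^13^112^2$&$0$\\
4A&7680&$1^44^6$&$-120$&12B&12&$1_-^13_+^112^2$&$0$\\
4B&3840&$1_-^44^6$&$120$&13A&52&$1^213^2$&$4$\\
4C&1024&$4^8/2^2$&$-40$&14ABC&28&$28^2/14^2$&$2$\\
4D&512&$2^24^6$&$40$&15A&15&$1^115^2/3^1$&$0$\\
5A&1000&$1^35^5$&$0$&16AB&16&$1^11_-^12_+^116^2/8^1$&$0$\\
5B&300&$5^6/1^2$&$30$&20A&20&$1^14^110^120^1/2^15^1$&$0$\\
6A&48&$1^13^16^4$&$0$&20BC&20&$1_-^12^15_+^120^1$&$0$\\
7A&28&$7^4$&$6$&24AB&24&$1_-^13_-^124^1$&$0$\\
8A&96&$1_-^24^18^3/2^1$&$0$&26ABC&52&$4^152^1/2^126^1$&$0$\\
8B&64&$1_-^22^18^4/4^2$&$8$&29AB&29&$29^1/1^1$&$1$
\end{tabular}
\end{table}

\begin{lem}\label{lem:R}
The group $R$ has the following properties.
\begin{enumerate}
\item[(a)] It spans $\End(\Lambda)$ over $\ZZ[\ii]$, and it has no proper subgroup
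of index at most $28$.
\item[(b)] It acts irreducibly on $\slr$.
\item[(c)] Its fixed space in $\bigwedge^{14}\rr$ has dimension one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\mathfrak p$ be a maximal ideal of $\ZZ[\ii]$, and suppose that
$\Lambda/\mathfrak p\Lambda$ is not absolutely irreducible. By (R2) all its
composition factors are trivial, so all traces of elements of $R$ are congruent
modulo $\mathfrak p$. This is false, as the traces $1$ and $0$ occur in classes 3A
and 7A. By Burnside's theorem, $R$ spans $\End(\Lambda)$ modulo every
$\mathfrak p$, and hence it spans $\End(\Lambda)$. Also, $R$ is generated by its
elements of order $29$, so it acts trivially on any set of at most $28$ points.

(b) The action on $\slr$ factors through $\Ru$, and has no trivial constituent by
Schur's lemma. If it were reducible, then by (R3) the odd number
$\dim\slr=783$ would be a sum of copies of $378$ and $406$.

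(c) The character of $\Ru$ on $\bigwedge^{14}\rr$ is the column $d$ of
Table~\ref{tab}. The dimension of the fixed space is the sum of $d/|C|$ over all
classes, namely
\begin{multline*}
 \frac{40116600}{145926144000}+\frac{3960}{245760}+\frac{3432}{116480}
 -\frac{120}{7680}+\frac{120}{3840}-\frac{40}{1024}+\frac{40}{512}\\
 +\frac{30}{300}+\frac{6}{28}+\frac{8}{64}+\frac{2}{20}+\frac{4}{52}
 +3\cdot\frac{2}{28}+2\cdot\frac1{29}=1.
\end{multline*}
This completes the proof.
\end{proof}

\subsection{Construction}\label{sec:cnst}

Let $\varrho\in\bigwedge^{14}\rr\subset U_{7/2}$ be a non-zero vector fixed by $R$.
We set
\[
 \aru=U,\qquad \cg=\{\omega,e^s,e^{-s},\varrho\}.
\]
Duncan's set consists of $\omega$, the vectors $\nu_\circ+\nu_\bullet$ and
$\ii(\nu_\circ-\nu_\bullet)$, and a non-zero $R$-invariant in $\bigwedge^{14}\rr$.
By \S\ref{sec:under} and Lemma~\ref{lem:R}(c) it has the same span as ours, and so
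defines the same object.

\begin{thm}\label{thm:evoa}
The VOA $\aru$ is self-dual of rank $28$, and $\cg$ makes it an enhanced
$U(1)$--VOA.
\end{thm}

\begin{proof}
The first statement was shown in \S\ref{sec:under}. The subgroups $\mu_7$ and $R$
of $\SL(\rr)$ fix $\cg$, so they fix $[\cg]$ pointwise. By \eqref{eq:torus}, the
fixed space of $\mu_7$ in $U_1$ is $\CC s\oplus\slr$, and in this space $R$ fixes
only $\CC s$. Together with \eqref{eq:s} this gives
\begin{equation}\label{eq:one}
 [\cg]\cap U_1=\CC s .
\end{equation}

The vector $\omega$ has properties (1) and (2) of \S\ref{sec:evoa}. Suppose that a
homogeneous $\omega'\in[\cg]$ has them too. Then $\omega'_{(0)}=T$, so $\omega'$
has degree $2$, and $v=\omega'-\omega$ satisfies $v_{(0)}=0$. Skew-symmetry gives
\[
 0=v_{(0)}\omega=-Tv+TL(0)v-\tfrac12T^2L(1)v=T\bigl(v-\tfrac12TL(1)v\bigr).
\]
Since $T$ is injective on $U_2$, we have $v=\frac12TL(1)v$. By \eqref{eq:one},
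$v=aTs$ for some $a\in\CC$. Now $\omega'_{(1)}s=s$ and
$\omega'_{(2)}s=-14a\vac$, so (2) forces $a=0$. Hence $\omega'=\omega$.

The vectors $\jmath=\pm2\ii s$ satisfy the relations of \S\ref{sec:evoa} with
$c=28$. Conversely, suppose that $\jmath\in[\cg]$ satisfies them. Applying
$[L(0),J(-1)]=J(-1)$ to $\vac$ shows that $\jmath\in U_1$, so $\jmath=bs$ by
\eqref{eq:one}. Then $[J(1),J(-1)]=-28$ gives $7b^2=-28$, so $b=\pm2\ii$.
\end{proof}

\begin{rmk}
We explain why homogeneity is needed in \S\ref{sec:evoa}. This is not used
elsewhere. Write $s_k=s(-k)$ and $e=e^s$. By \eqref{eq:vo}, the vector
$e_{(3)}e^{-s}$ equals $\pm\frac16s_1^3\vac$ modulo the image of $T$. So the
operator $W=(s_1^3\vac)_{(0)}$ preserves $[\cg]$. It is the sum of the normally
ordered products $s(a)s(b)s(c)$ with $a+b+c=-2$, and one finds
\[
 We=21\,T^2e+126\,s_2e,\qquad
 W(s_2e)=21\,T\bigl((s_1s_2+2s_3)e\bigr)+42\,w,
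\]
where $w=(4s_2^2+11s_4)e$. Thus $w\in[\cg]$. We compute $w_{(0)}w$ by Wick's
theorem. An uncontracted factor $s_2$ or $s_4$ contributes $-7$, and the
contractions of $s_2$ with $s_2$, of $s_2$ with $s_4$, and of $s_4$ with $s_4$
contribute $-42$, $-140$ and $-980$. Up to sign, the result is
\[
 (-16\cdot2303+88\cdot1617-121\cdot931)\,e^{2s}=-7203\,e^{2s},
\]
so $e^{2s}\in[\cg]$. The derivation $(e^{2s})_{(0)}$ is locally nilpotent, since
its $k$th power raises degree by $13k$ and shifts lattice vectors by $2ks$. Its
exponential is a vertex algebra automorphism that preserves $[\cg]$ and takes
$\omega$ to $\omega+13\,Te^{2s}$. This inhomogeneous vector therefore also has
properties (1) and (2).
\end{rmk}

\subsection{Symmetries}

Let $F$ be the stabilizer of $\varrho$ in $\SL(\rr)$. By
Proposition~\ref{prop:sl} we have $\Aut(\aru,\cg)=F/\{\pm1\}$.

\begin{prop}\label{prop:F}
We have $F=\mu_7\times R$.
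\end{prop}

\begin{proof}
The group $F$ is algebraic and contains $R$, so its Lie algebra is an
$R$-submodule of $\slr$. It is not all of $\slr$, because $\SL(\rr)$ fixes no
non-zero vector of $\bigwedge^{14}\rr$. By Lemma~\ref{lem:R}(b) it is zero, and so
$F$ is finite.

By Lemma~\ref{lem:R}(a) we may apply Proposition~\ref{prop:over}, which gives
$F\subset\mu\Aut(\Lambda)$. This group is $\mu R$ by (R1). For $\xi\in\mu$ and
$r\in R$, the element $\xi r$ multiplies $\varrho$ by $\xi^{14}$ and has
determinant $\xi^{28}$. So it lies in $F$ exactly when $\xi^{14}=1$. Hence
$F=\mu_{14}R$, and this is $\mu_7\times R$ because the centre of $R$ is $\mu_2$.
\end{proof}

Theorem~\ref{thm:evoa} and Proposition~\ref{prop:F} together give the result.

\begin{thm}\label{thm:main}
Duncan's quadruple $(\aru,Y,\vac,\cg)$ is an enhanced $U(1)$--VOA. It is
self-dual, it has rank $28$, and $\Aut(\aru,\cg)\cong 7\times\Ru$.
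\end{thm}

\end{document}
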